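\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{remarks}[defi]{Remarks}

\newcommand{\R}{{\mathbb R}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\sa}{{\sf a}}
\newcommand{\sE}{{\sf E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A rigid body with a cavity containing several fluids]{Zhukovskii's conjecture for a rigid body with a cavity containing several fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inertial motion of a rigid body whose cavity contains a viscous incompressible fluid of arbitrary bounded density, for instance several immiscible liquids, or a liquid and a weightless gas. For every smooth cavity and every weak solution of finite energy, we prove that the fluid comes to relative rest and that the angular velocity converges in the inertial frame. All limit states are permanent rotations, stratified by the centrifugal force.

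These rotations involve an arbitrary function. We construct adiabatic invariants which determine it: in a simply connected cavity with Navier's wall law, the density converges weakly as soon as the axis of rotation converges relative to the body. The axis does converge, for initial motions of any size, if the cavity is analytic and the density contrast is small compared with the gaps between the moments of inertia. It converges for every density if the cavity is a centered ball in a triaxial shell.
\end{abstract}

\maketitle

\section{Introduction and formulation of the problem}

Let $\mathcal S$ be the system formed by a rigid shell and the viscous incompressible fluid enclosed in its cavity $\Omega$, and suppose that $\mathcal S$ moves free of external forces. Zhukovskii \cite{Zh} predicted in 1885 that the fluid eventually comes to rest relative to the shell, and that $\mathcal S$ ends in a \emph{permanent rotation}, that is, a uniform rigid rotation about a principal axis of inertia. We investigate this prediction for fluids that are not homogeneous. The density may be any bounded nonnegative function. Thus the cavity may hold several immiscible liquids, or a liquid together with a light or weightless fluid that plays the role of the gas in a partially filled tank.

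The classical theory \cite{MoRu,KoKr} treats completely and partially filled cavities by linearization, or by energy criteria near a given rotation. Theorems on motions of arbitrary size are recent, and they were obtained for one homogeneous liquid that fills the cavity. Disser, Galdi, Mazzone and Zunino \cite{DGMZ} proved the conjecture for all Leray--Hopf solutions, apart from one class of mass distributions. Galdi \cite{Ga} and Mazzone, Pr\"uss and Simonett \cite{MPS} removed the exception and showed that the convergence is exponential. Later work deals with Navier boundary conditions \cite{MPS2}, with a liquid surrounding a solid core \cite{Ma}, and with barotropic gases under smallness assumptions \cite{GMN}. We know of no published result on large motions when the cavity contains liquids of different densities.

Two features of the homogeneous problem are lost in that case. The first is Zhukovskii's own argument: in a homogeneous liquid at relative rest the acceleration is a gradient, so its curl, which is twice the angular acceleration, vanishes. With variable density only the product of density and acceleration is a gradient, and the density may mix on arbitrarily fine scales. The second is the finite dimension of the set of equilibria, which allows the use of the generalized principle of linearized stability in \cite{MPS}. Here the equilibria contain an arbitrary function, the profile of the centrifugal stratification, and nothing diffuses the density. This difficulty already arises for a container at rest under gravity. The results known to us for such non-diffusive flows give decay of the velocity for large data, and convergence of the density for small perturbations of a stable profile; see \cite{DWZZ,DGL}.

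We work with weak solutions of finite energy, and we impose no restriction on the size of the initial motion. Our results are the following.
\begin{enumerate}
\setlength\itemsep{1mm}
\item[(I)] \emph{Zhukovskii's conjecture holds in the inertial frame} for every smooth cavity, every shell and every density, with no-slip or Navier boundary conditions. The relative velocity tends to zero, the angular velocity converges, and the nutation is square integrable in time. Every limit state is a permanent rotation (Theorem~\ref{th:space}).
\item[(II)] In a simply connected cavity with Navier boundary conditions, \emph{the density converges weakly to a single stratified state} whenever the axis of rotation converges relative to the shell. In an analytic cavity, the asymptotic oscillation of the density is at most proportional to that of the axis (Theorem~\ref{th:density}).
\item[(III)] In the setting of (II), \emph{every weak solution converges to a single permanent rotation} if the cavity is analytic and the density contrast is small compared with the gaps between the moments of inertia. The same is true for every density if the cavity is a centered ball in a triaxial shell (Theorem~\ref{th:convergence}).
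\end{enumerate}
The smallness condition in (III) does not involve the viscosity, the slip coefficient or the initial velocity. It admits a partially filled tank in a sufficiently heavy triaxial shell. We do not prove convergence of the axis relative to the shell in full generality, and we obtain no rate for the density. Surface tension is neglected, and all phases are incompressible and viscous.

The proofs rest on two choices of test function. If $F$ is the acceleration field of the rigid motion, then testing with $\curl(\chi F)$ isolates $F\cdot\curl F$, whatever the density. This replaces Zhukovskii's argument. The second test function shows that the flux of mass across a cylinder about the axis, although linear in the velocity, is bounded by the dissipation. It is therefore integrable in time, and this produces infinitely many adiabatic invariants.

Several ingredients are classical. The condition $F\cdot\curl F=0$ is the integrability condition of Frobenius. The decomposition of the energy extends that in \cite{KoKr,DGMZ}, and the existence proof follows \cite{Li}. Level surfaces are labelled by the volume they cut off, as in the theory of available potential energy \cite{WLRD}. Lemma~\ref{lem:X} adapts an argument of Moser \cite{Mo}, and Lemma~\ref{lem:cover} rests on the quantitative Sard theorem \cite{YC}.

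Section~\ref{se:energy} discusses the energy and the equilibria, and Section~\ref{se:weak} the existence of weak solutions. Result (I) is proved in Section~\ref{se:nutation}. The adiabatic invariants are constructed in Section~\ref{se:invariants} and applied to (II) and (III) in Section~\ref{se:long-time}.

We use coordinates attached to the shell. The cavity $\Omega\subset\R^3$ is a bounded domain of class $C^\infty$ with outer normal $\nu$. The shell occupies a set $\cB$ disjoint from $\Omega$, and has a bounded density $\rho_\cB\ge0$ of positive total mass. Both sets lie in the ball $B(0,R)$. The unknowns are the density $\rho$ of the fluid, its velocity $v$ relative to the shell, and the total angular momentum $M$. We put $v=0$ on $\cB$, and we let $\varrho$ equal $\rho$ on $\Omega$ and $\rho_\cB$ on $\cB$. Integrals containing $\varrho$ extend over $\Omega\cup\cB$, and other spatial integrals over $\Omega$ unless indicated. The mass, the center of mass and the central inertia tensor of $\mathcal S$ are given by
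\[
m=\int\varrho,\qquad \xi=\frac1m\int\varrho\,x,\qquad
\II\, c=\int\varrho\; y\times(c\times y),\qquad y:=x-\xi .
\]
The last two depend on $\rho$, and hence on time. We set
\begin{equation}\label{eq:defs}
\sa=\II^{-1}M,\quad \omega=\II^{-1}\!\int\rho\,y\times v,\quad
w=v-\frac1m\int\rho v-\omega\times y,\quad u=\sa\times y+w .
\end{equation}
Then $\sa-\omega$ is the angular velocity of the shell, and $u$ is the velocity with respect to the inertial frame in which the center of mass is at rest. With $Dv$ the symmetric gradient, the equations of motion are
\begin{equation}\label{problem}
\begin{aligned}
\partial_t\rho+\dv(\rho v)=0,\qquad \dv v&=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes v)+\rho(\sa-\omega)\times u-\dv(2\mu(\rho)Dv)+\nabla p&=0,\\
\dot M+(\sa-\omega)\times M&=0 .
\end{aligned}
\end{equation}
The viscosity $\mu\in C^1([0,\infty))$ is positive. On $\partial\Omega$ we impose one of the conditions
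\[
{\rm(D)}\quad v=0,\qquad\qquad
{\rm(N)}\quad v\cdot\nu=0,\quad 2\mu(\rho)(Dv\,\nu)_{\rm tan}+\beta v=0,
\]
where $\beta>0$ is a constant. Condition (N) is the usual way to let an interface move along the wall; see \cite{HS}. For $\rho\equiv1$ and (D), system \eqref{problem} is the problem studied in \cite{MPS}. The initial data are $M_0\in\R^3$, $v_0\in L_{2,\sigma}(\Omega)$ and $\rho_0\in L_\infty(\Omega)$, with $\rho_0\ge0$ and $\int\rho_0>0$. The last equation in \eqref{problem} gives $|M(t)|=|M_0|$.

The norm of a space $X$ is written $|\cdot|_X$. Let $V$ consist of the solenoidal fields in $H^1(\Omega)$ with $v=0$ on $\partial\Omega$ in case (D), and with $v\cdot\nu=0$ in case (N). We write $|f|_{V'}$ for the norm of $\phi\mapsto\int f\cdot\phi$ on $V$, and
\[
\fd_\rho(v,\phi)=\int2\mu(\rho)Dv:D\phi+\beta\int_{\partial\Omega}v\cdot\phi ,
\]
where the boundary term is absent in case (D). By Korn's inequality, $\fd_\rho(v,v)$ is equivalent to $|v|^2_{H^1}$ on $V$, uniformly for bounded $\rho\ge 0$. The density takes its values in
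\[
\cR=\Big\{\rho\in L_\infty(\Omega):\ \operatorname{ess\,inf}\rho_0\le\rho\le\operatorname{ess\,sup}\rho_0,\ \ \int\rho=\int\rho_0\Big\}.
\]
This set is weak$*$ compact, and its weak$*$ topology is induced by the norm
\[
|f|_*=\sup\Big\{\int fq:\ |q|_{C^1(\bar\Omega)}\le1\Big\}.
\]
The \emph{mean density} and the \emph{density contrast} are
\[
\hat\rho=\frac1{|\Omega|}\int\rho_0,\qquad \vartheta=|\rho_0-\hat\rho|_{L_\infty},
\]
so that $|\rho-\hat\rho|\le\vartheta$ for $\rho\in\cR$. Unless stated otherwise, the positive constants $c,C$ may depend on the system and on the initial data, but not on time.

\section{Energy and equilibria}\label{se:energy}

\subsection{Dissipation of energy}
The kinetic energy of $\mathcal S$ is $\sE=\frac12\int\varrho|u|^2$.

\begin{lemma}\label{lem:energy}
There is $c>0$, depending only on the shell, on $R$ and on an upper bound for $\rho$, such that $c\le\II\le1/c$ and
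\[
c\int\rho|v|^2\le\int\varrho|w|^2\le\int\rho|v|^2 .
\]
Moreover,
\begin{equation}\label{eq:split}
\sE=\frac12M\cdot\sa+\frac12\int\varrho|w|^2,\qquad
\int\rho\,u\cdot v=\int\varrho|w|^2+\omega\cdot M .
\end{equation}
\end{lemma}
\begin{proof}
The tensor $\II$ is bounded below by the central inertia tensor of the shell, and above by $mR^2$. By \eqref{eq:defs}, $v-w$ is the orthogonal projection of $v$ in $L_2(\varrho\,dx)$ onto the six-dimensional space of rigid velocity fields. This gives \eqref{eq:split} and the upper bound. On that space the norms of $L_2(\varrho\,dx)$ and $L_2(\cB,\rho_\cB\,dx)$ are equivalent. Since $v-w=-w$ on $\cB$, we obtain $\int\varrho|v-w|^2\le C\int\varrho|w|^2$, and the lower bound follows.
\end{proof}

The weak form of the momentum equation is
\begin{equation}\label{eq:weak}
\frac d{dt}\int\rho\,u\cdot\phi=\int\rho\,u\cdot\big(v\cdot\nabla\phi+(\sa-\omega)\times\phi\big)-\fd_\rho(v,\phi),\qquad\phi\in V .
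\end{equation}

\begin{lemma}\label{lem:balance}
Suppose that $(\rho,v,M)$ is of class $C^1$, that the first and third lines of \eqref{problem} hold, and that \eqref{eq:weak} holds for all $\phi$ in a subspace of $V$ in which $v$ takes its values. Then $\dot\sE=-\fd_\rho(v,v)$.
\end{lemma}
\begin{proof}
The field $u-v$ is rigid, with angular velocity $\sa-\omega$. Since $\int\varrho u=0$ and $\int\varrho\,x\times u=M$, we have $\int\partial_t(\varrho u)\cdot(u-v)=\dot M\cdot(\sa-\omega)=0$. Hence
\[
\dot\sE=\int\partial_t(\varrho u)\cdot u-\frac12\int\partial_t\rho\,|u|^2
=\int\partial_t(\rho u)\cdot v-\int\rho\,u\cdot(v\cdot\nabla u).
\]
Now use $v\cdot\nabla u=v\cdot\nabla v+(\sa-\omega)\times v$, and \eqref{eq:weak} with $\phi=v(t)$.
\end{proof}

\subsection{Equilibria}
Let $M\ne0$. The line through the center of mass in the direction of $M$ is fixed in space. We call it the \emph{axis}, and we describe its position relative to the shell by
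\[
\ell=(e,o)\in S^2\times\R^3,\qquad e=M/|M|,\qquad o=\xi-(\xi\cdot e)e .
\]
For any $\ell=(e,o)\in S^2\times\R^3$ we put
\[
r_\ell(x)=|e\times(x-o)|,\qquad \psi_\ell=r_\ell^2 .
\]
If $\mathcal S$ were rigid, its angular acceleration and its acceleration field would be
\begin{equation}\label{eq:F}
\alpha=\II^{-1}(M\times\sa),\qquad F=\alpha\times y+\sa\times(\sa\times y).
\end{equation}
The next lemma says that, unless $\alpha=0$, no distribution of fluid can follow this acceleration by means of pressure alone.

\begin{lemma}\label{lem:frobenius}
Let $M_0\ne0$. Then $|\alpha|\le C|\rho F|_{V'}$ for all $\rho\in\cR$ and all $M$ with $|M|=|M_0|$.
\end{lemma}
\begin{proof}
Assume $\alpha\ne0$. We have $M\cdot\alpha=\sa\cdot(M\times\sa)=0$, and so
\[
M\times(\alpha\times\sa)=(M\cdot\sa)\,\alpha .
\]
As $M\cdot\sa\ge c$, this yields $|\alpha|\le C|\alpha\times\sa|$. The second term of $F$ equals $-\frac12\nabla|\sa\times y|^2$. Therefore $\curl F=2\alpha$, and
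\[
F\cdot\curl F=2\big((\alpha\times\sa)\times\sa\big)\cdot y=2|\sa||\alpha\times\sa|\;n\cdot y
\]
for some unit vector $n$.

The elements of $\cR$ are uniformly bounded and have the same mass $m_f>0$. We can thus fix $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\int\rho\zeta\ge m_f/2$ for all $\rho\in\cR$. We can also fix $\delta>0$ such that every slab of width $2\delta$ contains at most the mass $m_f/4$ of fluid. Set
\[
\phi=\curl(\chi F),\qquad\chi=\zeta\,n\cdot y .
\]
Then $\phi\in V$ and $|\phi|_{H^1}\le C$. Since $F\cdot(\nabla\chi\times F)=0$,
\[
\int\rho F\cdot\phi=\int\rho\,\chi\,F\cdot\curl F=2|\sa||\alpha\times\sa|\int\rho\,\zeta\,(n\cdot y)^2\ge\frac{\delta^2m_f}{2}|\sa||\alpha\times\sa|\ge c|\alpha| .\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:equilibria}
Let $M_0\neq0$. The solutions of \eqref{problem} with $v\equiv0$ are precisely the time-independent triples $(\rho,0,M)$ such that
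\begin{equation}\label{eq:equilibria}
M\times\sa=0\qquad\text{and}\qquad\rho\nabla\psi_\ell\ \text{ is a gradient}.
\end{equation}
\end{proposition}
\begin{proof}
If $v\equiv0$, then $\rho$, $\xi$ and $\II$ are constant, $\dot\sa=\alpha$, and the momentum equation reads $\rho F+\nabla p=0$. Lemma~\ref{lem:frobenius} gives $\alpha=0$. Thus $M$ is constant and $F=-\frac12|\sa|^2\nabla\psi_\ell$. The converse is immediate.
\end{proof}

We call these triples permanent rotations. The second condition in \eqref{eq:equilibria} holds for every bounded function $\rho$ of $r_\ell$.

\section{Weak solutions}\label{se:weak}

\begin{defi}
A triple $(\rho,v,M)$ is a \emph{weak solution} of \eqref{problem} if the following holds.
\begin{enumerate}
\setlength\itemsep{1mm}
\item $\rho\in C([0,\infty);L_2(\Omega))$ takes values in $\cR$, $\rho(0)=\rho_0$, $v\in L_2((0,\infty);V)$, and
\begin{equation}\label{eq:transport}
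\frac d{dt}\int\rho\,q=\int\rho\,v\cdot\nabla q,\qquad q\in H^1(\Omega).
\end{equation}
\item Equation \eqref{eq:weak} holds in the sense of distributions on $(0,\infty)$, and $\int\rho u\cdot\phi$ attains the initial value determined by $(\rho_0,v_0,M_0)$.
\item $M$ is locally absolutely continuous, $M(0)=M_0$, and $\dot M=M\times(\sa-\omega)$.
\item For all $0\le s\le t$ outside a null subset of $(0,\infty)$,
\[
\sE(t)+\int_s^t\fd_\rho(v,v)\,d\tau\le\sE(s).
\]
\end{enumerate}
\end{defi}

Limits as $t\to\infty$ of quantities involving $v(t)$ are always taken outside this null set. In particular, $\sE_\infty=\lim_{t\to\infty}\sE(t)$ exists.

\begin{theorem}\label{th:existence}
For either boundary condition and all initial data $(\rho_0,v_0,M_0)$ as above, there exists a weak solution.
\end{theorem}
\begin{proof}
Let $V_n$ be increasing finite-dimensional spaces of smooth fields whose union is dense in $V$. Choose $v_0^n\in V_n$ with $v_0^n\to v_0$ in $L_2$, and uniformly bounded smooth functions $\rho_0^n\ge1/n$ with $\rho_0^n\to\rho_0$ a.e. We look for $v_n(t)\in V_n$ and $M_n(t)$ such that $\rho_n$ is transported by $v_n$, the equation for $M$ holds, and \eqref{eq:weak} holds for $\phi\in V_n$. By Lemma~\ref{lem:energy}, the form $(v,\phi)\mapsto\int\rho_n\,w\cdot\phi$ is a scalar product on $V_n$. The time-integrated equations can therefore be solved for $v_n$, and the contraction principle gives a local solution. By Lemma~\ref{lem:balance} it is global, $\sE_n$ is bounded, and $v_n$ is bounded in $L_2((0,\infty);V)$.

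Fix $T>0$ and pass to subsequences. Then $v_n\rightharpoonup v$, and $M_n\to M$ uniformly on $[0,T]$. By \eqref{eq:transport}, $\rho_n\to\rho$ in $C([0,T];H^1(\Omega)')$, and so $\rho$ satisfies \eqref{eq:transport}. By the theory of DiPerna and Lions \cite{DL}, \cite[Chapter~VI]{BF}, a bounded solution of \eqref{eq:transport} with $v\in L_2((0,T);V)$ is continuous in $L_2$ and equimeasurable with $\rho_0$ at all times. Thus the $L_2$-norms converge, and $\rho_n\to\rho$ in $C([0,T];L_2)$. It follows that $\xi_n$, $\II_n$ and $\sa_n$ converge uniformly, while $\omega_n$, $w_n$ and $u_n$ converge weakly to the quantities in \eqref{eq:defs}.

For $\phi\in\bigcup V_n$, the functions $\int\rho_nu_n\cdot\phi$ are equicontinuous by \eqref{eq:weak}. As $\rho_nu_n$ is bounded in $L_\infty((0,T);L_2)$ and $V$ embeds compactly in $L_2$, the corresponding functionals converge in $C([0,T];V')$. Hence
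\[
\int_0^T\!\!\int\rho_nu_n\cdot v_n\to\int_0^T\!\!\int\rho u\cdot v .
\]
By \eqref{eq:split}, the norms of $\sqrt{\varrho_n}\,w_n$ in $L_2((0,T)\times(\Omega\cup\cB))$ converge to that of $\sqrt\varrho\,w$, and so the convergence is strong. We can now pass to the limit in \eqref{eq:weak} and in the equation for $M$. Finally, $\sE_n(t)\to\sE(t)$ for $t=0$ and for a.e.\ $t$, and the energy inequality follows by lower semicontinuity.
\end{proof}

\section{Decay of the nutation}\label{se:nutation}

From now on, $(\rho,v,M)$ is an arbitrary weak solution with $M_0\ne0$. We write
\[
K(t)=|v(t)|_{H^1},\qquad\kappa(t)=\Big(\int_t^{t+1}K^2\,ds\Big)^{1/2}.
\]
By the energy inequality, $\kappa$ is bounded and tends to zero, and
\begin{equation}\label{eq:kappa}
\int_0^\infty\kappa^2\,dt\le\int_0^\infty K^2\,dt\le C(\sE(0)-\sE_\infty).
\end{equation}

\begin{proposition}\label{pro:force}
For all $t\ge0$,
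\begin{equation}\label{eq:force}
|\alpha(t)|+|\rho(t)\nabla\psi_{\ell(t)}|_{V'}\le C\kappa(t).
\end{equation}
Moreover, $|\dot\ell|+|\dot M|+|\dot\sa|\le C(K+\kappa)$ almost everywhere.
\end{proposition}
\begin{proof}
From \eqref{eq:defs}, and from \eqref{eq:transport} with polynomials $q$ of degree at most two, we get
\[
|\dot\xi|+|\dot\II|+|\omega|+|w|_{H^1(\Omega)}\le CK .
\]
Since $\dot M=\II\alpha-M\times\omega$, it follows that
\begin{equation}\label{eq:ode}
|\dot\sa-\alpha|\le CK,\qquad|\dot M|+|\dot\alpha|+|\dot\ell|\le C(|\alpha|+K).
\end{equation}
In particular, Gronwall's lemma gives $|\alpha|\le C(|\alpha(t)|+\kappa(t))$ on $[t,t+1]$.

Let $\phi\in V$ with $|\phi|_{H^1}\le1$, and put $f=\int\rho F\cdot\phi$. By \eqref{eq:weak} and the embedding $H^1\subset L_4$,
\[
\frac d{dt}\int\rho\,u\cdot\phi=-\int\rho\,\big(\sa\times(\sa\times y)\big)\cdot\phi+O(K+K^2).
\]
By \eqref{eq:transport} and \eqref{eq:ode},
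\[
\frac d{dt}\int\rho\,(\sa\times y)\cdot\phi=\int\rho\,(\alpha\times y)\cdot\phi+O(K),\qquad|\dot f|\le C(|\alpha|+K).
\]
Subtraction gives
\[
\frac d{dt}\int\rho\,w\cdot\phi=-f+O(K+K^2).
\]

Let $\tau\in(0,1)$, and let $\eta\ge0$ be a translate of a fixed smooth function, with support in $(t,t+\tau)$ and integral one. We multiply the last identity by $\eta$ and integrate by parts in time. Since $|\int\rho w\cdot\phi|\le CK$ and $\kappa$ is bounded, we find $|\int\eta f\,ds|\le C_\tau\kappa(t)$. On the other hand, the bound for $\dot f$ gives
\[
\Big|f(t)-\int\eta f\,ds\Big|\le C\tau|\alpha(t)|+C\kappa(t),
\]
with $C$ independent of $\tau$. Taking the supremum over $\phi$, we arrive at
\[
|\rho(t)F(t)|_{V'}\le C\tau|\alpha(t)|+C_\tau\kappa(t).
\]
For $\tau$ small, Lemma~\ref{lem:frobenius} allows us to absorb the first term on the right. Hence $|\alpha|+|\rho F|_{V'}\le C\kappa$.

Finally, $\sa\cdot e\ge c$ and $|\sa\times e|\le C|\alpha|$. Therefore $|F+\frac12(\sa\cdot e)^2\nabla\psi_\ell|\le C|\alpha|$ in $\Omega$, and \eqref{eq:force} follows. The last assertion follows from \eqref{eq:ode}.
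\end{proof}

Let $\Lambda$ be the set of limit points of $(\rho(t),\ell(t))$ as $t\to\infty$, where $\cR$ carries the weak$*$ topology. The trajectory is continuous and lies in a compact metric space. Thus $\Lambda$ is nonempty, compact and connected.

\begin{theorem}\label{th:space}
Assume {\rm(D)} or {\rm(N)}. Let $(\rho,v,M)$ be a weak solution with $M_0\ne0$, and set $\sigma=2\sE_\infty/|M_0|$. Then $\sigma>0$, and the following assertions hold.
\begin{enumerate}
\setlength\itemsep{1mm}
\item[{\bf(a)}] $\displaystyle\int_0^\infty\big(|v|_{H^1}^2+|M\times\sa|^2+|\dot\ell|^2\big)\,dt\le C(\sE(0)-\sE_\infty)$.
\item[{\bf(b)}] As $t\to\infty$,
\[
\int\rho|v|^2\to0,\qquad|\sa-\omega-\sigma e|\to0,\qquad\int\varrho\,|u-\sigma e\times y|^2\to0 .
\]
In the inertial frame which coincides with the body frame at $t=0$, the angular velocity of the shell converges to the constant vector $\sigma M_0/|M_0|$.
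\item[{\bf(c)}] Let $(\bar\rho,\bar\ell)\in\Lambda$, with $\bar\ell=(\bar e,\bar o)$. Then $(\bar\rho,0,|M_0|\bar e)$ is a permanent rotation with axis $\bar\ell$ and angular velocity $\sigma\bar e$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Proposition~\ref{pro:force} and \eqref{eq:kappa}.

By the same proposition, the oscillation of $M\cdot\sa$ on $[t,t+1]$ tends to zero as $t\to\infty$. This interval contains a non-exceptional time at which $\int\varrho|w|^2\le C\kappa(t)^2$. Hence \eqref{eq:split} shows that $M\cdot\sa\to2\sE_\infty$, and so $\sigma>0$. Using \eqref{eq:split} once more, we get $\int\varrho|w|^2\to0$. Lemma~\ref{lem:energy} then gives $\int\rho|v|^2\to0$ and $\omega\to0$. Moreover $\sa\cdot e\to\sigma$, and $\sa\times e\to0$ by \eqref{eq:force}. This proves the three limits in (b). The attitude $Q(t)\in SO(3)$ of the shell satisfies $\dot Qc=Q((\sa-\omega)\times c)$ for all $c\in\R^3$, and $Q(0)=I$. Hence $QM\equiv M_0$, and $Q(\sa-\omega)\to\sigma M_0/|M_0|$.

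The maps $\rho\mapsto\xi$ and $\rho\mapsto\II$ are weak$*$ continuous. In the limit we thus obtain $\sigma\II(\bar\rho)\bar e=|M_0|\bar e$, and the line $\bar\ell$ passes through $\xi(\bar\rho)$. By \eqref{eq:force}, the field $\bar\rho\nabla\psi_{\bar\ell}$ annihilates $V$, so it is a gradient. This proves (c).
\end{proof}

\begin{remarks}
{\rm {\bf(a)} If $M_0=0$, then $\sE\le C\fd_\rho(v,v)$ by \eqref{eq:split}, and the energy decays exponentially.

\smallskip\noindent
{\bf(b)} All limit rotations have the same moment of inertia about their axis, namely $|M_0|^2/(2\sE_\infty)$. Suppose that $|M_0|^2/(2\sE(0))$ exceeds the intermediate eigenvalue of $\II(\rho)$ for every $\rho\in\cR$. Then each limit rotation takes place about its axis of largest moment of inertia.}
\end{remarks}

\section{Adiabatic invariants of the stratification}\label{se:invariants}

In this section $\Omega$ is simply connected. We give $S^2\times\R^3$ the product metric. The symbol $\cN$ denotes a closed ball of radius $\eps\le1$ in this space, with center in $S^2\times\bar B(0,R)$. The symbol $\partial_\ell$ denotes the derivative in the direction of a unit tangent vector. For $\ell\in\cN$ and $x\in\bar\Omega$ off the axis,
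\begin{equation}\label{eq:r}
|\nabla r_\ell|=1,\qquad\Delta r_\ell=1/r_\ell,\qquad|\partial_\ell r_\ell|\le C,\qquad|\nabla\partial_\ell r_\ell|\le C/r_\ell,
\end{equation}
where $C$ depends only on $R$.

\subsection{Tubes}
A number $s>0$ is a \emph{regular level} for $\ell$ if the cylinder $\{r_\ell=s\}$ is transversal to $\partial\Omega$. Let $J=[s_-,s_+]$, $s_-<s_+$, consist of levels that are regular for all $\ell\in\cN$. By Ehresmann's theorem for manifolds with boundary, the set
\[
\{(\ell,x)\in\cN\times\bar\Omega:\ r_\ell(x)\in J\}
\]
is a trivial smooth bundle over $\cN\times J$. We call each of its connected components a \emph{tube over} $\cN$. The fibers $\Sigma(\ell,s)$ of a tube are compact connected surfaces with boundary in $\partial\Omega$. We write $T_\ell=\bigcup_{s\in J}\Sigma(\ell,s)$, and we let $\langle f\rangle$ denote the mean value of $f$ on the fibers.

Suppose that $\rho\in L_\infty(\Omega)$ and $\rho\nabla\psi_\ell=\nabla p$. The Lipschitz function $p$ has no derivative along the fibers, and so it is a function of $r_\ell$ on $T_\ell$. Hence
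\begin{equation}\label{eq:stratified}
\rho\ \text{ is a function of $r_\ell$ almost everywhere on }T_\ell .
\end{equation}

Since $\Omega$ is simply connected, each fiber divides it into two parts. Let $Z(\ell,s)$ be the volume of the part into which $-\nabla r_\ell$ points. The first variation of volume gives
\begin{equation}\label{eq:Z}
\partial_sZ=|\Sigma|,\qquad\partial_\ell Z=-\int_\Sigma\partial_\ell r_\ell .
\end{equation}
We label the fibers by the function $z_\ell(x)=Z(\ell,r_\ell(x))$ on $T_\ell$. By \eqref{eq:Z}, it carries the Lebesgue measure on $T_\ell$ to the Lebesgue measure on an interval, and
\begin{equation}\label{eq:z}
\partial_\ell z_\ell=|\Sigma|\big(\partial_\ell r_\ell-\langle\partial_\ell r_\ell\rangle\big).
\end{equation}
In particular, $\partial_\ell z_\ell$ has mean value zero on each fiber.

Let $I$ be the interior of $\bigcap_{\ell\in\cN}Z(\ell,J)$, which may be empty. The \emph{core} of the tube is $T_\ell^\circ=\{x\in T_\ell:z_\ell(x)\in I\}$. The areas $|\Sigma|$ are bounded in terms of $R$. By \eqref{eq:r} and \eqref{eq:Z}, the endpoints of $Z(\ell,J)$ therefore vary by at most $C\eps$ on $\cN$, and
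\begin{equation}\label{eq:core}
|T_\ell\setminus T_\ell^\circ|\le C(R)\,\eps .
\end{equation}
For $\Phi\in C_c^\infty(I)$ we define $g_\ell=\Phi(z_\ell)$ on $T_\ell$, and $g_\ell=0$ elsewhere. This is a smooth function on $\cN\times\bar\Omega$.

\subsection{Construction of the invariants}
We need two families of solenoidal fields. The first will account for the motion of the fluid, and the second for the motion of the axis.

\begin{lemma}\label{lem:phi}
For every $\ell\in\cN$ and $v\in V$ there is $\phi\in V$ with
\[
\phi\cdot\nabla\psi_\ell=v\cdot\nabla g_\ell,\qquad|\phi|_{H^1}\le C|v|_{H^1}.
\]
The constant depends on the tube and on $\Phi$, but not on $\ell$.
\end{lemma}
\begin{proof}
In a smooth simply connected domain, every solenoidal $v\in H^1$ with $v\cdot\nu=0$ is the curl of a field $A_0$ with $A_0\times\nu=0$ and $|A_0|_{H^2}\le C|v|_{H^1}$; see \cite[Theorem~3.17 and Corollary~2.15]{ABDG}. By the trace theorem there is $\chi\in H^3(\Omega)$ with $\chi=0$ and $\partial_\nu\chi=A_0\cdot\nu$ on $\partial\Omega$, and with $|\chi|_{H^3}\le C|A_0|_{H^2}$. Then $A=A_0-\nabla\chi$ satisfies $\curl A=v$ and vanishes on $\partial\Omega$.

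We have $\nabla g_\ell=h\nabla\psi_\ell$, where $h$ is smooth on $\cN\times\bar\Omega$, vanishes outside $T_\ell$, and is a function of $\psi_\ell$ on $T_\ell$. Put
\[
\phi=\curl(hA)=hv+\nabla h\times A .
\]
On the boundary $\phi=hv$, so that $\phi\in V$ in both cases (D) and (N). Since $\nabla h$ is parallel to $\nabla\psi_\ell$, we obtain $\phi\cdot\nabla\psi_\ell=h\,v\cdot\nabla\psi_\ell=v\cdot\nabla g_\ell$.
\end{proof}

\begin{lemma}\label{lem:X}
For every $\ell\in\cN$ and every direction $\partial_\ell$ there is a smooth solenoidal field $X$, tangent to $\partial\Omega$, with
\[
X\cdot\nabla\psi_\ell=\partial_\ell g_\ell,\qquad|X|_{H^1}\le C .
\]
The constant depends only on the tube and on $\Phi$.
\end{lemma}
\begin{proof}
Put $f=\partial_\ell g_\ell/(2r_\ell)$. By \eqref{eq:z}, $f$ has mean value zero on each fiber, and it vanishes near the ends of the tube. The trivialization of the tube provides a smooth field $Y$ on $T_\ell$ which is tangent to $\partial\Omega$ and satisfies $Y\cdot\nabla r_\ell=1$. For $\varphi\in C^1(J)$,
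\[
\int_{T_\ell}\varphi(r_\ell)\dv(fY)=-\int_{T_\ell}\varphi'(r_\ell)f=0 .
\]
Thus $\dv(fY)$ also has mean value zero on each fiber. As the fibers are connected, the Neumann problem
\[
\Delta_\Sigma\chi=-\dv(fY)\ \text{ on }\Sigma(\ell,s),\qquad\nabla_\Sigma\chi\ \text{ tangent to }\partial\Sigma(\ell,s),\qquad\langle\chi\rangle=0
\]
has a unique solution. It depends smoothly on $(\ell,s)$, and it vanishes for $s$ near $s_\pm$.

Let $X=fY+\nabla_\Sigma\chi$ on $T_\ell$, and $X=0$ elsewhere. Because $|\nabla r_\ell|=1$, the divergence in $\R^3$ of a field tangent to the fibers equals its surface divergence. Hence $\dv X=0$. The field $X$ is tangent to $\partial\Omega$, and $X\cdot\nabla\psi_\ell=2r_\ell f=\partial_\ell g_\ell$. The bound follows from the compactness of $\cN$.
\end{proof}

\begin{proposition}\label{pro:invariants}
Suppose that $\ell(t)\in\cN$ for all large $t$. Assume either {\rm(N)}, or {\rm(D)} and $\dot\ell\in L_1(0,\infty)$. Then for every tube over $\cN$ there is $\Theta\in L_\infty(I)$ with $|\Theta|\le\vartheta$ such that
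\[
\bar\rho=\hat\rho+\Theta(z_{\bar\ell})\quad\text{a.e.\ in }T^\circ_{\bar\ell},\qquad\text{for all }(\bar\rho,\bar\ell)\in\Lambda .
\]
\end{proposition}
\begin{proof}
Let $\Phi\in C_c^\infty(I)$ and $G(t)=\int\rho(t)g_{\ell(t)}$. By \eqref{eq:transport},
\[
\dot G=\int\rho\,v\cdot\nabla g_\ell+|\dot\ell|\int\rho\,\partial_\ell g_\ell ,
\]
where $\partial_\ell$ is taken in the direction of $\dot\ell$. By Lemma~\ref{lem:phi}, the first term equals $\int\rho\nabla\psi_\ell\cdot\phi$. By \eqref{eq:force}, it is therefore bounded by $C\kappa K$.

In case (N), the field $X$ of Lemma~\ref{lem:X} belongs to $V$. The second term then equals $|\dot\ell|\int\rho\nabla\psi_\ell\cdot X$, and it is bounded by $C\kappa|\dot\ell|$. Thus, for large $t$,
\[
|\dot G|\le C\kappa\,(K+|\dot\ell|)\le C(K^2+\kappa^2).
\]
In case (D) we bound the second term by $C|\dot\ell|$ instead. In both cases $\dot G$ is integrable, and $G(t)$ has a limit $G_\infty$.

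Let $(\bar\rho,\bar\ell)\in\Lambda$. By Theorem~\ref{th:space}(c) and \eqref{eq:stratified}, we have $\bar\rho=\hat\rho+\Theta(z_{\bar\ell})$ on $T_{\bar\ell}^\circ$ for some $\Theta$ with $|\Theta|\le\vartheta$. Since $z_{\bar\ell}$ preserves measure,
\[
\int_I(\hat\rho+\Theta)\,\Phi\,dz=\int\bar\rho\,g_{\bar\ell}=G_\infty .
\]
As $\Phi$ is arbitrary, $\Theta$ does not depend on the choice of $(\bar\rho,\bar\ell)$.
\end{proof}

\subsection{Uniform estimates}
The constants in the previous subsection may deteriorate near critical levels. This is harmless, as they were used only to prove that limits exist. In the next two lemmas the constants depend only on $\Omega$ and $R$. The first lemma requires no regularity of the profile $\Theta$.

\begin{lemma}\label{lem:lipschitz}
Consider a tube over $\cN$, and let $\Theta\in L_\infty(I)$ and $q\in C^1(\bar\Omega)$. Then the function $W(\ell)=\int_{T_\ell^\circ}\Theta(z_\ell)\,q$ satisfies
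\[
|W(\ell_1)-W(\ell_2)|\le C(\Omega,R)\,\eps\,|\Theta|_{L_\infty}|q|_{C^1},\qquad\ell_1,\ell_2\in\cN .
\]
\end{lemma}
\begin{proof}
By approximation we may assume that $\Theta\in C_c^\infty(I)$, and we normalize $|q|_{C^1}=1$. Fix $\ell$, write $r=r_\ell$, and let $S_f(s)=\int_{\Sigma(\ell,s)}f$. By \eqref{eq:Z} and \eqref{eq:z},
\[
\partial_\ell W=\int_J\partial_s\big[\Theta(Z(\ell,s))\big]\,\Gamma(s)\,ds,\qquad
\Gamma=S_{q\,\partial_\ell r}-\frac{S_q\,S_{\partial_\ell r}}{S_1}.
\]
Thus $|\partial_\ell W|\le|\Theta|_{L_\infty}\int_J|\Gamma'|\,ds$. The quotients $S_q/S_1$ and $S_{\partial_\ell r}/S_1$ are mean values of bounded functions. Therefore
\[
|\Gamma'|\le C\big(|S'_{q\,\partial_\ell r}|+|S'_q|+|S'_{\partial_\ell r}|+|S'_1|\big).
\]
For $\varphi\in C_c^1(s_-,s_+)$, the divergence theorem gives
\[
\int_J\varphi'S_f\,ds=-\int_{T_\ell}\varphi(r)\Big(\nabla f\cdot\nabla r+\frac fr\Big)+\int_{T_\ell\cap\partial\Omega}\varphi(r)f\,\partial_\nu r .
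\]
By \eqref{eq:r}, each of the four functions $f$ that occur satisfies $|f|\le C$ and $|\nabla f|\le C/r$. Consequently
\[
\int_J|S_f'|\,ds\le C\int_\Omega\frac1r+C|\partial\Omega|\le C(\Omega,R).
\]
It remains to join $\ell_1$ to $\ell_2$ in $\cN$ by a path of length at most $2\eps$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\partial\Omega$ be real analytic. There is $C_1=C_1(\Omega,R)$ with the following property. Over every ball $\cN$ of radius $\eps\le1$ there is a family of at most $C_1$ tubes whose cores, for each $\ell\in\cN$, are disjoint and cover $\Omega$ up to a set of volume at most $C_1\eps$.
\end{lemma}
\begin{proof}
The set $\bar\Omega$ is definable in the o-minimal structure $\R_{\rm an}$, and $\psi_\ell(x)$ is a polynomial in $(\ell,x)$. We use three standard facts about definable families; see \cite[Section~4]{vdDM}. The number of connected components of their members is uniformly bounded. A definable family of nonempty sets has a definable selection. In a definable family of functions of one variable, each function is $C^1$ and monotone on the intervals of a partition with uniformly bounded cardinality.

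Let $\ell_0$ be the center of $\cN$. Choose $L=L(R)$ such that $|\psi_\ell-\psi_{\ell_0}|_{C^1(\bar\Omega)}<L\eps$ for $\ell\in\cN$, and consider the set of near-critical values
\[
\cC=\big\{\psi_{\ell_0}(x):\ x\in\partial\Omega,\ |\nabla_{\rm tan}\psi_{\ell_0}(x)|\le L\eps\big\}.
\]
These sets form a definable family with parameters $(\ell_0,\eps)$. So $\cC$ is a union of a bounded number of points and intervals. For $\tau\in\cC$, select definably a point $x(\tau)$ as in the definition, with $\psi_{\ell_0}(x(\tau))=\tau$. Its coordinates are bounded and piecewise monotone, with a bounded number of pieces, so that $\int_\cC|x'|\,d\tau\le C$. Differentiation of $\psi_{\ell_0}(x(\tau))=\tau$ gives $1\le L\eps|x'(\tau)|$. Hence $|\cC|\le C\eps$.

Let $\cC'$ be the open $L\eps$-neighborhood of $\cC\cup\{0\}$. It is a union of a bounded number of intervals, and $|\cC'|\le C\eps$. If $s>0$ and $s^2\notin\cC'$, then $s$ is a regular level for every $\ell\in\cN$. Moreover, for $\ell\in\cN$ we have $r_\ell\le2R+1$ on $\bar\Omega$, and
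\[
|\{x\in\Omega:\psi_\ell(x)\in\cC'\}|\le2\pi R\,|\cC'|\le C\eps .
\]
The set $\{s\in[0,2R+1]:s^2\notin\cC'\}$ consists of a bounded number of points and compact intervals $J$. We take all tubes over $\cN$ that belong to these intervals. Their number is bounded, because the sets $\bar\Omega\cap\{r_\ell=s\}$ have a bounded number of components. The assertion now follows from \eqref{eq:core}.
\end{proof}

\section{Long-time behavior}\label{se:long-time}

We first show that the convergence of the density is governed by the finitely many coordinates of the axis. Let $\eps_0$ be the diameter of the set of limit points of $\ell(t)$.

\begin{theorem}\label{th:density}
Let $\Omega$ be simply connected, and let $(\rho,v,M)$ be a weak solution with $M_0\ne0$.
\begin{enumerate}
\setlength\itemsep{1mm}
\item[{\bf(a)}] Assume either {\rm(N)} and that $\ell(t)$ converges, or {\rm(D)} and $\dot\ell\in L_1(0,\infty)$. Then $\rho(t)$ converges weak$*$ in $L_\infty(\Omega)$ as $t\to\infty$.
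\item[{\bf(b)}] Assume {\rm(N)} and that $\partial\Omega$ is real analytic. There is $C_0=C_0(\Omega,R)$ such that
\[
|\rho_1-\rho_2|_*\le C_0\,\vartheta\,\eps_0\qquad\text{for all }(\rho_1,\ell_1),(\rho_2,\ell_2)\in\Lambda .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf(a)} In both cases $\ell(t)$ has a limit $\ell_\infty$. Let $x\in\Omega$ be such that $s=r_{\ell_\infty}(x)$ is a regular level for $\ell_\infty$. By Sard's theorem this is true for almost every $x$. Choose a short interval $J$ around $s$, and then a sufficiently small ball $\cN$ centered at $\ell_\infty$. Then $x$ is an interior point of the core $T^\circ_{\ell_\infty}$ of some tube over $\cN$. By Proposition~\ref{pro:invariants}, all limit densities coincide a.e.\ on this core. Countably many such cores cover $\Omega$ up to a null set. Thus $\Lambda$ is a single point.

\smallskip\noindent
{\bf(b)} If $\eps_0\ge1$, we use $|\rho_1-\rho_2|_*\le2|\Omega|\vartheta$. Otherwise, let $\eps\in(\eps_0,1]$, and let $\cN$ be the ball of radius $\eps$ centered at $\ell_1$. Then $\ell(t)\in\cN$ for all large $t$. Take the tubes of Lemma~\ref{lem:cover}, and let $|q|_{C^1}\le1$. For $i=1,2$ we split $\int(\rho_i-\hat\rho)q$ into the integrals over the cores $T^\circ_{\ell_i}$ and a remainder, which is at most $C_1\eps\vartheta$ in absolute value.

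By Proposition~\ref{pro:invariants}, the two integrals over the cores of a given tube are $W(\ell_1)$ and $W(\ell_2)$, with the same profile $\Theta$. By Lemma~\ref{lem:lipschitz} they differ by at most $C\eps\vartheta$. Summing over the tubes, we get
\[
\Big|\int(\rho_1-\rho_2)q\Big|\le C_1(C+2)\,\vartheta\,\eps .
\]
Now let $\eps\downarrow\eps_0$.
\end{proof}

In a permanent rotation the axis is, in turn, determined by the density. Combining the two dependences leads to our last theorem. Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $\hat\II=\II(\hat\rho)$. These are the central moments of inertia of the shell filled with a homogeneous liquid of the mean density.

\begin{theorem}\label{th:convergence}
Let $\Omega$ be simply connected with real analytic boundary, and assume {\rm(N)}. There is $c_0=c_0(\Omega,R)>0$ with the following property. Suppose that $M_0\ne0$ and that one of these conditions holds:
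\begin{enumerate}
\setlength\itemsep{1mm}
\item[(i)] $\lambda_1<\lambda_2<\lambda_3$ and $\vartheta\le c_0\min\{\lambda_2-\lambda_1,\lambda_3-\lambda_2\}$;
\item[(ii)] $\lambda_2<\lambda_3$, $\vartheta\le c_0(\lambda_3-\lambda_2)$ and $\sE(0)<|M_0|^2/(\lambda_2+\lambda_3)$;
\item[(iii)] $\Omega$ is a ball centered at the center of mass of the shell, and the three central moments of inertia of the shell are distinct.
\end{enumerate}
Then every weak solution converges to a single permanent rotation $(\rho_\infty,0,|M_0|e_\infty)$, in the sense that
\[
\rho(t)\overset{*}{\rightharpoonup}\rho_\infty\ \text{ in }L_\infty(\Omega),\qquad
\int\rho|v|^2\to0,\qquad\sa-\omega\to\sigma e_\infty .
\]
In case {\rm(ii)}, the limit axis is that of the largest moment of inertia. In case {\rm(iii)}, the axis and the angular velocity converge under condition {\rm(D)} as well.
\end{theorem}
\begin{proof}
By Theorems~\ref{th:space} and~\ref{th:density}(a), it suffices to show that $\ell(t)$ converges.

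\smallskip\noindent
\emph{Cases} (i) \emph{and} (ii). Let $\gamma$ be the gap that multiplies $c_0$ in the hypothesis. The constants $C$ below depend only on $\Omega$ and $R$. For $\rho_1,\rho_2\in\cR$, the definitions of $\xi$ and $\II$ give
\begin{equation}\label{eq:moments}
m\,|\xi(\rho_1)-\xi(\rho_2)|+|\II(\rho_1)-\II(\rho_2)|\le C|\rho_1-\rho_2|_* .
\end{equation}
In particular, if $c_0$ is small, then $|\II(\rho)-\hat\II|\le\gamma/10$ for all $\rho\in\cR$.

By Theorem~\ref{th:space}(c), the number $\lambda_*=|M_0|^2/(2\sE_\infty)$ satisfies
\[
\II(\bar\rho)\bar e=\lambda_*\bar e\qquad\text{for every }(\bar\rho,\bar\ell)\in\Lambda .
\]
Hence $|\lambda_*-\lambda_j|\le\gamma/10$ for some $j$. In case (ii) we have $\lambda_*>(\lambda_2+\lambda_3)/2$, which forces $j=3$. In both cases, $\lambda_j$ is at distance at least $\gamma$ from the other two eigenvalues of $\hat\II$. Therefore $\lambda_*$ is the $j$-th eigenvalue of $\II(\bar\rho)$, and the other two are at distance at least $4\gamma/5$ from it.

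Let ${\sf e}_j$ be a unit eigenvector of $\hat\II$ for $\lambda_j$. Since $|(\hat\II-\lambda_*)\bar e|\le\gamma/10$, the component of $\bar e$ orthogonal to ${\sf e}_j$ has length at most $1/9$. As $\Lambda$ is connected, the sign of $\bar e\cdot{\sf e}_j$ is the same throughout $\Lambda$.

Now let $(\rho_i,\ell_i)\in\Lambda$, with $\ell_i=(e_i,o_i)$, $i=1,2$. Then $e_1\cdot e_2>0$, and
\[
(\II(\rho_1)-\lambda_*)e_2=(\II(\rho_1)-\II(\rho_2))e_2 .
\]
It follows that $|e_1-e_2|\le C\gamma^{-1}|\II(\rho_1)-\II(\rho_2)|$. We also have
\[
|o_1-o_2|\le|\xi(\rho_1)-\xi(\rho_2)|+2R|e_1-e_2|,\qquad\gamma\le\lambda_3\le mR^2 .
\]
By \eqref{eq:moments} and Theorem~\ref{th:density}(b),
\[
\operatorname{dist}(\ell_1,\ell_2)\le C\gamma^{-1}|\rho_1-\rho_2|_*\le CC_0\gamma^{-1}\vartheta\,\eps_0\le CC_0c_0\,\eps_0 .
\]
If $CC_0c_0<1$, then taking the supremum over $\Lambda$ yields $\eps_0=0$.

\smallskip\noindent
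\emph{Case} (iii). Here we use only Theorem~\ref{th:space}, which holds for both boundary conditions. Place the origin at the center of the ball, and let $m_\cB$ and $\II_\cB$ be the mass and the inertia tensor of the shell. Let $(\bar\rho,\bar\ell)\in\Lambda$. Every circular cylinder meets the ball in a connected set. By \eqref{eq:stratified}, $\bar\rho$ is therefore a function of $r_{\bar\ell}$ in all of $\Omega$.

In particular, $\bar\rho$ is even in the coordinate $\bar e\cdot x$. This implies that $\xi\cdot\bar e=0$, and that $\int\bar\rho\,(\bar e\cdot x)\,x$ is parallel to $\bar e$. Hence $\II(\bar\rho)\bar e-\II_\cB\bar e$ is parallel to $\bar e$, and $\bar e$ is an eigenvector of $\II_\cB$.

Suppose that $\xi\ne0$. From $\int\varrho\,y=0$ we obtain
\[
\int\bar\rho\;y\cdot\xi=m_\cB|\xi|^2>0 .
\]
The plane $\{y\cdot\xi=0\}$ contains the axis, so that the reflection in this plane preserves $r_{\bar\ell}$. The center of the ball lies in $\{y\cdot\xi<0\}$, so the reflection maps $\Omega\cap\{y\cdot\xi>0\}$ into $\Omega$. As $\bar\rho\ge0$, this gives $\int\bar\rho\,y\cdot\xi\le0$, a contradiction.

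Thus $\bar o=0$, and $\bar e$ is one of six vectors. Since $\Lambda$ is connected, $\ell(t)$ converges.
\end{proof}

\begin{remarks}
{\rm {\bf(a)} The method also applies to a smooth simply connected container at rest, in which the fluid is subject to the gravitational force $-\rho\nabla x_3$. For a weak solution of finite energy and finite total dissipation, the proof of Proposition~\ref{pro:force}, with $\sa=\omega=0$, $w=v$ and $F=\nabla x_3$, gives $|\rho\nabla x_3|_{V'}\le C\kappa$. We then replace $r_\ell$ and $\psi_\ell$ by $x_3$ in Section~\ref{se:invariants}. There is no moving axis, and so Lemma~\ref{lem:X} is not needed. As in Theorem~\ref{th:density}(a), the density converges weak$*$ to a single hydrostatic state, for data of any size and under either (D) or (N).

\smallskip\noindent
{\bf(b)} Condition (N) is needed only to ensure that the field $X$ of Lemma~\ref{lem:X} belongs to $V$. This field cannot vanish on the wall, because the level surfaces slide along the wall when the axis moves. We do not know whether Theorem~\ref{th:density}(b) holds under (D). Nor do we know whether the axis converges relative to the shell for every triaxial body and every density contrast.

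\smallskip\noindent
{\bf(c)} The convergence of the density is strong in $L_2$ if and only if $|\rho_\infty|_{L_2}=|\rho_0|_{L_2}$. Otherwise the fluids mix as $t\to\infty$, and $\rho_\infty$ is the density of the mixture.}
\end{remarks}

\end{document}
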